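# Unfolding All Polyhedra in Dimension Four and Higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *net* of a polyhedron in $\mathbb R^d$ is obtained by cutting its boundary, anywhere, and laying it out in $\mathbb R^{d-1}$ as one piece without overlap. Nets are known for convex polyhedra in every dimension and for special nonconvex classes in $\mathbb R^3$. We prove that for every $d\ge 4$, every polyhedron has a net, whatever its shape and topology. The net is a polyhedral ball that does not even touch itself. In $\mathbb R^3$ the same method shows that every polyhedron has a one-piece unfolding whose overlap has area less than any given $\varepsilon$, and an exact net if the sheet is given any positive thickness. For orthogonal polyhedra with $d\ge4$, axis-parallel cuts and a grid refinement depending only on $d$ suffice.

## 1 Introduction

Can the surface of every polyhedron be cut open and laid flat in one piece without overlap? If the cuts must follow edges, the answer is no [BDD+98, BDE+03]. The question for *general* unfoldings, whose cuts may run anywhere, has long been a central problem of the subject [BDE+03, DO07, O'R19]. It makes sense in every dimension: the boundary of a polyhedron in $\mathbb R^d$ is to be laid out in $\mathbb R^{d-1}$. Our main result answers it in all dimensions above three.

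> *For every $d\ge4$, every polyhedron in $\mathbb R^d$ has a net* (Theorem 6).

The boundary must of course be connected, but nothing is assumed about convexity, curvature or topological type.

Earlier positive results either restrict the shape or weaken the meaning of "one piece." Convex polyhedra in $\mathbb R^3$ have the source and star unfoldings [DO07]. Miller and Pak [MP08] extended the source unfolding to convex polyhedra of every dimension, by an argument that depends essentially on convexity. Work on nonconvex shapes has concentrated on orthogonal polyhedra in $\mathbb R^3$. Damian, Flatland and O'Rourke [DFO07] unfolded those of genus zero, using an exponential refinement of the grid. The refinement was later reduced to quadratic [DDF14] and linear [CY15], and the method was extended to genus two [DDFO17]. Every triangulated manifold has a *vertex-unfolding* [DEE+03], but its pieces may be joined at single points only.

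We obtain three further results. The first two apply to all polyhedra in $\mathbb R^3$, of any genus.

- If the surface is a sheet of any positive thickness, and cuts may run inside the sheet, then it has a net (Theorem 7).
- With ordinary cuts, it has a one-piece unfolding whose overlap has arbitrarily small area (Theorem 8).
- For $d\ge4$, every orthogonal polyhedron in $\mathbb R^d$ unfolds with a refinement that depends only on $d$ (Theorem 10).

We do not decide the case of zero thickness and zero overlap in $\mathbb R^3$.

The plan of laying out a thin strip and hanging the rest of the surface from it comes from [BDD+98, DFO07]. We also borrow the recurrence argument familiar from billiards [Tab05], the ball coverings of Kobayashi and Tsukui [KT76], and Birman's point-pushing maps (see [FM12]). There are two new ideas. The first is to use straight strips, which recurrence brings back to a prescribed facet arbitrarily far away in the layout. The second is to fix the number of hanging pieces before the strips are chosen, so that the damage done by the strips never calls for more strips.

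### 1.1 Definitions

A *surface* of dimension $m\ge2$ is a finite simplicial complex $M$ formed from Euclidean $m$-simplices, its *facets*, glued isometrically. We require that every $(m-1)$-simplex, or *ridge*, lie in exactly two facets, and that the facets be connected through ridges. The surface need not be orientable. A *polyhedron* in $\mathbb R^d$ is a compact polyhedral solid whose boundary, once triangulated, is a surface of dimension $m=d-1$.

Let $\Sigma$ be the union of the simplices of dimension at most $m-2$, and let $X=M\setminus\Sigma$. Then $X$ is connected and locally isometric to $\mathbb R^m$.

Unless called Euclidean, a *ball* is a polyhedral set that is piecewise linearly homeomorphic to a closed cube. Manifolds, homeomorphisms and isotopies are likewise piecewise linear. A *net* of $M$ is an $m$-ball $U\subset\mathbb R^m$ together with a continuous *folding map* $\varphi$ from $U$ onto $M$, such that

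- $\varphi$ is isometric on each simplex of some triangulation of $U$, and
- $\varphi$ restricts to an injective local isometry from the interior of $U$ into $X$.

Thus $M$ is recovered from $U$ by gluing boundary points. For $m=2$ a net is a simple polygon.

### 1.2 Thin Neighborhoods

Let $Z$ be a compact polyhedral subset of a manifold $Y$. Triangulate so that $Z$ is a full subcomplex and all other sets under discussion are subcomplexes. The simplices of a derived subdivision that meet $Z$ form a *derived neighborhood* $N(Z)$, which can be made as thin as we please. If $B$ is one of the other subcomplexes, then $N(Z)\cap B$ is a derived neighborhood of $Z\cap B$ in $B$. We use four standard facts [RS72, Chapter 3].

- **(N1)** $N(Z)$ and the closure of $Y\setminus N(Z)$ are manifolds. The latter is a deformation retract of $Y\setminus Z$.
- **(N2)** If $Z$ is collapsible, then $N(Z)$ is a ball. This applies to a tree, to a ball, and to one or two disjoint balls attached at the ends of an arc.
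- **(N3)** If $Y$ is a ball and $Z\subset\partial Y$, then the closure of $Y\setminus N(Z)$ is a ball.
- **(N4)** If two $m$-balls intersect in an $(m-1)$-ball lying in the boundary of each, their union is a ball.

To see (N3), use uniqueness of regular neighborhoods to write $N(Z)=N_0\times[0,1]$ in a collar $\partial Y\times[0,2]$. What remains is a manifold that collapses along the collar to a ball, and so is a ball.

### 1.3 Overview

The net is shaped like a sea urchin. From a base point we run long paths, the *spokes*, across $M$. After a bounded initial portion each spoke is straight, and different spokes have different directions in the layout. We stop a spoke as it enters its assigned facet, at a moment when it is far from all the others. A whole copy of that facet then fits at its tip (Section 2).

When $m\ge3$, a small perturbation makes the spokes disjoint, both on $M$ and in the layout, and we thicken them to tubes. The tubes drill many tunnels through the facets. However, what remains of a facet is connected, and it can be cut into exactly $m+1$ balls no matter how many tunnels there are. So we assign $m+1$ spokes to each facet from the start and hang one ball from each tip (Section 3). Section 4 treats polyhedra in $\mathbb R^3$, and Section 5 treats orthogonal polyhedra.

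## 2 Spokes

In this section $m\ge2$. A *placement* of a facet is an isometric embedding of it in $\mathbb R^m$. Fix a base point $x$ interior to some facet, and fix a placement of that facet.

A placement of one facet determines a placement of each neighbor: the two agree on the common ridge and lie on opposite sides of it. We can therefore roll $M$ along any path $\gamma$ in $X$ that starts at $x$. This produces the *development* $\bar\gamma$, a path in $\mathbb R^m$, and a placement of each facet containing the endpoint of $\gamma$. That placement depends only on the homotopy class of $\gamma$ in $X$, with endpoints fixed.

### 2.1 Straight Paths Return

A *chord* of a facet $\sigma$ is a directed segment in which a line through the interior of $\sigma$ meets $\sigma$. If a chord ends outside $\Sigma$, it continues straight across a ridge to a chord of the next facet, its *successor*.

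**Lemma 1.** *Let $\sigma$ be a facet and $\Omega$ a nonempty open set of directions in $\sigma$. Some chord of $\sigma$ with direction in $\Omega$ has a straight continuation that avoids $\Sigma$, has infinite length, and enters $\sigma$ at arbitrarily large distances along its length.*

**Proof.** A directed line in $\mathbb R^m$ is given by a unit vector $u$ and a point $y\in u^\perp$. The measure $du\,dy$ on directed lines is invariant under isometries. It gives the set of all chords of all facets a finite measure.

The chords that meet $\Sigma$ form a null set, because a simplex of dimension at most $m-2$ projects to a null set in each $u^\perp$. On the chords that leave a given facet through a given ridge, the successor map is induced by an isometry, so it preserves measure. It is inverted by continuing chords backward. After discarding countably many null sets, it is therefore a measure-preserving bijection.

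Let $A$ be the set of chords of $\sigma$ with direction in $\Omega$ and length at least $c$. For small $c>0$, this set has positive measure. Poincaré's recurrence theorem says that under a measure-preserving map of a finite measure space, almost every point of a measurable set returns to that set infinitely often. Take such a chord in $A$. Each return adds at least $c$ to the length of its continuation. ∎

### 2.2 Placing Facets at the Tips

**Lemma 2.** *Let $\sigma_1,\dots,\sigma_n$ be facets, with repetitions allowed. There are polygonal paths $\xi_1,\dots,\xi_n:[0,1]\to X$ starting at $x$ such that:*

1. *$\xi_i$ ends at a point $p_i$ interior to a ridge of $\sigma_i$, arriving transversally from the other facet on that ridge;*
2. *if $g_i$ is the placement of $\sigma_i$ at the end of $\xi_i$, the sets $g_i(\sigma_i)$ are pairwise disjoint;*
3. *$\bar\xi_j(t)\in g_i(\sigma_i)$ only when $j=i$ and $t=1$.*

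**Proof.** Choose a polygonal path $\beta_i$ in $X$ from $x$ to the interior of $\sigma_i$. It determines a placement of $\sigma_i$. Choose a chord of each $\sigma_i$ as in Lemma 1, so that under these placements the $n$ chords have distinct directions. Extend $\beta_i$ inside $\sigma_i$ to the midpoint of its chord, and from there follow the straight continuation. The continuation develops to a ray $\ell_i$.

Let $Z_i$ be the union of all the developed paths $\bar\beta_j$ and of the rays $\ell_j$ with $j\ne i$. The paths $\bar\beta_j$ are bounded and the rays have distinct directions. So the distance to $Z_i$ tends to infinity along $\ell_i$.

Let $\Delta$ be the largest diameter of a facet. Stop the $i$th path as it enters $\sigma_i$, at a moment when its development is farther than $2\Delta$ from $Z_i$. This defines $\xi_i$ and gives (1).

The set $g_i(\sigma_i)$ lies within $\Delta$ of the developed stopping point, so it is farther than $\Delta$ from $Z_i$. Hence it misses $\bar\beta_i$ and every other developed spoke. It also misses $g_j(\sigma_j)$ for $j\ne i$, since that set lies within $\Delta$ of $\ell_j$. Finally, $\ell_i$ meets the convex set $g_i(\sigma_i)$ exactly in the chord that begins at the stopping point. This proves (2) and (3). ∎

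## 3 Unfolding All Polyhedra in Higher Dimensions

From now until Section 4, let $m\ge3$. Take the list $\sigma_1,\dots,\sigma_n$ to contain every facet exactly $m+1$ times.

### 3.1 Separating the Spokes

**Lemma 3.** *The spokes of Lemma 2 can be chosen to be simple arcs that meet only at their common starting point, and so that the same holds for their developments.*

**Proof.** By compactness there is $\rho>0$ such that every point of every spoke is the center of a Euclidean ball of radius $\rho$ in $X$. Subdivide each spoke into at least two segments, all shorter than $\rho/10$. Now move the subdivision points independently by small amounts. Keep $x$ fixed and keep each $p_i$ in its ridge. Call the other subdivision points *free*.

A small perturbation leaves each $g_i$ unchanged. The last developed segment of $\xi_i$ still arrives from the open half-space beyond the ridge. Every other developed segment was at positive distance from $g_i(\sigma_i)$ and remains so. Thus the conclusions of Lemma 2 persist.

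Call two segments *adjacent* if they are consecutive on a spoke or are both initial segments. Two segments that could meet on $M$ lie in one of the Euclidean balls above. It therefore suffices that the four endpoints of two nonadjacent segments, and the three endpoints of two adjacent segments, be affinely independent. We require this in the development for all pairs, and in a common Euclidean ball for the pairs that could meet on $M$.

In either setting, the coordinates of each endpoint are a fixed isometric function of its position. So each requirement fails on an algebraic subset of the space of perturbations. That subset is proper, for the following reason. Every segment has a free endpoint, so at most two of the points in question are not free. If there are two, one of them is some $p_i$, which can be moved off the other. Since $m\ge3$, each free point can then be chosen in turn outside the affine hull of its at most three predecessors.

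Finitely many proper algebraic subsets cannot cover an open set, so some small perturbation meets all the requirements. ∎

### 3.2 Thickening the Spokes

The union $T$ of the spokes is now a tree in $X$. On a simply connected open neighborhood $V$ of $T$, rolling defines a local isometry $\operatorname{dev}:V\to\mathbb R^m$. It is injective on the compact set $T$ by Lemma 3, and it is locally injective. After shrinking $V$, we may therefore assume that it is injective on $V$.

Let $H\subset V$ be a derived neighborhood of $T$, taken with all facets as subcomplexes. By (N2), $H$ is a ball. For each facet $\sigma$, let $Y_\sigma$ be the closure of $\sigma\setminus H$.

**Lemma 4.** *Each $Y_\sigma$ is a compact connected $m$-manifold. If $H$ is thin enough, there are pairwise disjoint $(m-1)$-balls $F_i\subset\partial H\cap\partial Y_{\sigma_i}$ such that $\operatorname{dev}=g_i$ on a neighborhood of $F_i$ in $\sigma_i$, and*
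$$\operatorname{dev}(H)\cap g_i(Y_{\sigma_i})=g_i(F_i).$$

**Proof.** The set $\sigma\setminus T$ is a convex body of dimension at least three with finitely many segments and points removed, so it is connected. The first claim follows from (N1).

Choose small Euclidean balls $b_i\subset V$ centered at the points $p_i$, closed and pairwise disjoint. By Lemma 2(1) we can arrange that

- $b_i\cap T\cap\sigma_i=\{p_i\}$,
- $\operatorname{dev}=g_i$ on $b_i\cap\sigma_i$, and
- $\operatorname{dev}(b_i\setminus\sigma_i)$ misses $g_i(\sigma_i)$.

The two sets
$$\sigma_i\cap\partial b_i\qquad\text{and}\qquad\{y\in V\setminus\operatorname{int}b_i:\ \operatorname{dev}(y)\in g_i(\sigma_i)\}$$
are closed in $V$ and miss $T$, the second by Lemma 2(3). Take $H$ thin enough to miss them too, for every $i$.

The points of $H$ that develop into $g_i(\sigma_i)$ are then exactly those of $H_i=H\cap b_i\cap\sigma_i$. This set is the derived neighborhood in $\sigma_i$ of the isolated point $p_i$ of $T\cap\sigma_i$. Since $p_i\in\partial\sigma_i$, it is a cone from $p_i$ over an $(m-1)$-ball $F_i$, and $F_i$ is its frontier in $\sigma_i$. Hence $F_i=H_i\cap Y_{\sigma_i}$, and the remaining claims follow. ∎

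We call $F_i$ the *port* of the $i$th spoke. Each $Y_\sigma$ has $m+1$ ports assigned to it.

### 3.3 Cutting the Drilled Facets

We have no control over the topology of $Y_\sigma$, and the next lemma needs none. Decompositions of an $m$-manifold into $m+1$ balls go back to [KT76]. We need each ball to contain a prescribed port, so we give a full proof.

**Lemma 5.** *Let $Y\subset\mathbb R^m$ be a compact connected $m$-manifold, $m\ge3$, and let $E_0,\dots,E_m$ be disjoint $(m-1)$-balls in $\partial Y$. Then $Y$ is the union of $m$-balls $B_0,\dots,B_m$ with disjoint interiors and with $E_j\subset\partial B_j$.*

**Proof.** A *tiling* will mean a finite cover of $Y$ by $m$-balls with disjoint interiors, colored with all of the colors $0,\dots,m$, in which tiles of the same color are disjoint.

To get a first tiling, triangulate $Y$. For each simplex, take the closed star of its barycenter in the second barycentric subdivision, and color it by the dimension of the simplex. Two such stars meet only if one simplex is a face of the other, so this is a tiling.

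For any tiling, let $W$ be the union of the boundaries of the tiles. It contains $\partial Y$ and misses the interior of every tile. Moreover, $W$ is connected, and remains so when finitely many points are deleted. Indeed, the boundary of each tile is a sphere of dimension at least two. And since $Y$ is a connected manifold, any two tiles are joined by a chain of tiles in which consecutive ones share an $(m-1)$-dimensional set.

*Growing a tile.* We change tilings by a single kind of move. Let $Z$ consist of one or two tiles of color $j$, possibly together with an arc in $W$. Suppose that $Z$ is collapsible and misses all other tiles of color $j$. Take a derived neighborhood $N(Z)$ in $Y$, thin enough to miss those tiles as well. Replace the tiles in $Z$ by $N(Z)$, with color $j$, and replace every other tile $B$ by the closure of $B\setminus N(Z)$.

The new tile is a ball by (N2). The others remain balls by (N3), because $Z\cap B\subset\partial B$. So the result is again a tiling. We call this move *growing* $Z$.

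*One tile of each color.* Suppose that color $j$ has more than one tile. Take a polygonal arc in $W$ joining two of them. Some subarc joins two different tiles of color $j$ and meets no tile of that color in between. Grow the union of this subarc and those two tiles. The number of tiles drops by one. Repeating this leaves exactly one tile $B_j$ of each color.

*Reaching the ports.* Choose a point $q_j$ in the relative interior of each $E_j$. For $j=0,\dots,m$ in turn, proceed as follows. If $q_j\in B_j$, let $Z=B_j$. Otherwise let $Z$ be the union of $B_j$ and an arc in $W$ that starts at $q_j$, avoids the other points $q_i$, and ends on first meeting $B_j$. Grow $Z$.

After this step, $B_j$ contains a neighborhood of $q_j$ in $Y$, and no other tile contains $q_j$. The same property, already achieved for each $i<j$, shows that $q_i\notin Z$. So a thin enough $N(Z)$ misses $q_i$ and preserves that property. At the end, every $B_j$ contains a neighborhood of $q_j$.

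Finally, $E_j$ is a regular neighborhood of $q_j$ in $\partial Y$. By uniqueness of regular neighborhoods up to ambient isotopy [RS72, Chapter 3], an isotopy of $\partial Y$ shrinks every $E_j$ toward $q_j$ until it lies in $B_j$. Extend this isotopy over a collar to obtain a homeomorphism $h$ of $Y$. The balls $h^{-1}(B_j)$ are as required. ∎

### 3.4 Attaching the Pieces

Apply Lemma 5 to each $Y_\sigma$ and its $m+1$ ports. Let $B_i\subset Y_{\sigma_i}$ be the ball assigned to the port $F_i$. The balls $H,B_1,\dots,B_n$ cover $M$ and have disjoint interiors. Set
$$U=\operatorname{dev}(H)\ \cup\ g_1(B_1)\cup\dots\cup g_n(B_n).$$

The sets $g_i(B_i)$ are pairwise disjoint by Lemma 2(2). By Lemma 4, each of them meets the ball $\operatorname{dev}(H)$ exactly in $g_i(F_i)$, an $(m-1)$-ball in the boundary of both. Applying (N4) $n$ times shows that $U$ is a ball.

Define $\varphi$ to be $\operatorname{dev}^{-1}$ on $\operatorname{dev}(H)$ and $g_i^{-1}$ on $g_i(B_i)$. These maps agree on the ports, so $\varphi$ is a continuous, piecewise isometric map onto $M$.

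The interior of $U$ consists of the copies of $\operatorname{int}H$, of the sets $\operatorname{int}B_i$, and of the relative interiors of the ports. These are pairwise disjoint subsets of $X$, so $\varphi$ is injective on the interior of $U$. It is a local isometry there, since near each port it coincides with $\operatorname{dev}^{-1}$. Hence $U$ is a net.

The construction is summarized below.

---
**UNFOLD**($M$)

1. List every facet $m+1$ times.
2. Run a spoke to each entry of the list (Section 2).
3. Perturb the spokes to separate them (Section 3.1).
4. Thicken their union to a ball $H$ (Section 3.2).
5. Cut what remains of each facet into $m+1$ balls, one for each port (Section 3.3).
6. Develop $H$ and attach each ball at its port (Section 3.4).
---

We have proved our main result.

**Theorem 6.** *Every surface of dimension $m\ge3$ has a net. In particular, for every $d\ge4$, the boundary of every polyhedron in $\mathbb R^d$ has a net in $\mathbb R^{d-1}$.*

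## 4 Polyhedra in Three Dimensions

Now let $m=2$. Lemma 2 still holds, but the spokes may cross one another, and they may cut the faces apart. We give two ways around this.

### 4.1 Sheets of Positive Thickness

Model a sheet of thickness $\tau>0$ by $\mathbb R^2\times[0,\tau]$, and the folded sheet by the metric product $M\times[0,\tau]$. Nets of this product are defined as before, with $X\times(0,\tau)$ in place of $X$.

**Theorem 7.** *For every two-dimensional surface $M$ and every $\tau>0$, the product $M\times[0,\tau]$ has a net $U\subset\mathbb R^2\times[0,\tau]$ whose folding map preserves the last coordinate.*

**Proof.** List every facet four times and apply Lemma 2 to $M$. Put the spokes at height $\tau/2$. Replace each facet $\sigma$ by the prism $\sigma\times[0,\tau]$, and each placement $g$ by $g\times\mathrm{id}$. The three conclusions of Lemma 2 then hold for the prisms.

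Sections 3.1–3.4 use only those conclusions, the flatness of $X$, and the fact that the facets are convex polytopes of dimension at least three. They therefore apply unchanged. Every placement involved preserves the last coordinate. ∎

In physical terms, two spokes that cross pass each other at different depths of the sheet.

### 4.2 Arbitrarily Small Overlap

A *cut graph* is a finite polygonal graph $G\subset M$ that contains all the vertices and whose complement is an open disk. Rolling gives a local isometry $\operatorname{dev}:M\setminus G\to\mathbb R^2$, the one-piece unfolding determined by $G$. Its *overlap* is the area of $M$ minus the area of its image. The part of the plane that is covered more than once has at most this area.

**Theorem 8.** *For every two-dimensional surface $M$ and every $\varepsilon>0$, some cut graph gives an unfolding with overlap less than $\varepsilon$.*

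**Proof.** List the facets once each as $\sigma_1,\dots,\sigma_n$. Choose closed triangles $P_i\subset\operatorname{int}\sigma_i$ of total area greater than $\operatorname{area}(M)-\varepsilon$. Let $c_i$ be the centroid of $P_i$, and let $P_i'\subset\operatorname{int}\sigma_i$ be a slight enlargement of $P_i$ about $c_i$. Take the base point $x$ outside all the $P_i'$.

Apply Lemma 2, and extend each spoke inside $\sigma_i$ to a path $\gamma_i$ ending at $c_i$. The path $\gamma_i$ determines the placement $g_i$.

Let $D_0$ be the union of the open facets and of the open edges crossed by a spanning tree of the dual graph. This is an open disk whose complement is a cut graph. Let $\alpha_i$ be a path in $D_0$ from $x$ to $c_i$. Choose a polygonal loop $\lambda_i$ at $c_i$ that is homotopic in $X$ to $\alpha_i^{-1}\gamma_i$ and avoids $x$ and the other points $c_j$.

We now drag $c_1,\dots,c_n$, one after another, around their loops. Each drag is an isotopy of $M$, made of finitely many moves supported in small disks along the loop. The disks are chosen to miss $x$, the vertices and the other points $c_j$.

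After these drags, the image of $D_0$ still contains every $c_i$, and hence a small copy of $P_i$ centered at $c_i$. Continue the isotopy inside each $P_i'$, fixing $c_i$, until that small copy has expanded to $P_i$.

Call the whole isotopy $h_t$, $0\le t\le1$, and let $D=h_1(D_0)$. The vertices never move, so $M\setminus D$ is a cut graph. The point $x$ never moves either, and $c_i$ traces $\lambda_i$. So the map $(s,t)\mapsto h_t(\alpha_i(s))$ shows that, in $X$,
$$h_1\circ\alpha_i\ \simeq\ \alpha_i\lambda_i\ \simeq\ \gamma_i .$$

The path $h_1\circ\alpha_i$ lies in $D$. Hence the unfolding of $D$ agrees with $g_i$ near $c_i$, and therefore on all of the connected set $P_i\subset D$. The triangles $g_i(P_i)$ are pairwise disjoint by Lemma 2(2). The image of $D$ thus has area greater than $\operatorname{area}(M)-\varepsilon$. ∎

## 5 Orthogonal Polyhedra

Theorem 6 gives no bound on the number of cuts. For orthogonal polyhedra, the extra dimension can be used much more economically. We adapt the bands and beams of [DFO07]. As in that paper, the pieces of the layout in this section have disjoint interiors but may touch along their boundaries.

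Let $O\subset\mathbb R^d$, $d\ge4$, be a polyhedron whose facets are perpendicular to the coordinate axes. The axis-perpendicular hyperplanes through its vertices divide its boundary into $(d-1)$-dimensional boxes, the *cells*. The *type* of a cell is the index of its normal axis. A $(d-2)$-dimensional face of a cell is a *side*. A side has two normal axes $\{i,j\}$ and lies in two cells, each of type $i$ or $j$.

### 5.1 Bands and Beams

A cell of type 1 or 2 has two opposite sides with normals $\{1,2\}$. Joining cells across these sides arranges all cells of types 1 and 2 into cycles, the *bands*.

For $j\ge3$, a *beam* of type $j$ is a maximal row of cells of type $j$ joined across sides with normals $\{1,j\}$. Each end of a beam abuts a cell of type 1. We also count a side with normals $\{1,j\}$ between two cells of type 1 as a beam of type $j$ and length zero. Let $\Gamma$ be the multigraph with a node for each band and an arc for each beam.

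**Lemma 9.** *$\Gamma$ is connected.*

**Proof.** Call two cells equivalent if they are connected through sides that have $x_1$ as a normal. Crossing such a side moves along a band, along a beam, or between a beam and a cell that it abuts. So it suffices to show that all cells are equivalent.

Suppose not. Among the sides that separate inequivalent cells, choose one, $s$, that reaches farthest in the direction $+x_1$. Its normals $\{i,j\}$ do not include 1. Let $f$ be the $(d-3)$-dimensional face of $s$ on which $x_1$ is largest.

Passing from cell to cell through sides that contain $f$ traces a cycle through $s$. Each of these sides extends from $f$ in one of the directions $\pm x_1,\pm x_i,\pm x_j$, and $s$ extends in the direction $-x_1$. The sides in the directions $\pm x_i,\pm x_j$ have $x_1$ as a normal, so they join equivalent cells. The side in the direction $+x_1$, if present, joins equivalent cells by the choice of $s$. Going around the cycle without crossing $s$ shows that the two cells at $s$ are equivalent, a contradiction. ∎

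### 5.2 Splicing the Bands

Choose a spanning tree of $\Gamma$. Working outward from a root, orient the bands so that the two cells abutted by each tree beam are traversed in the same $x_2$-direction.

The tree beams form a forest on the cells of type 1, of maximum degree at most $2(d-2)$. Color them with $1,\dots,2(d-2)$ so that tree beams abutting the same cell receive different colors.

Divide every $x_2$-interval of the grid into $4d-7$ consecutive parts. This divides the beams and the cells of type 1 into *slices*. We count each cell of type 2 as a single slice. Every band is now a cyclic sequence of slices, each entered through one side and left through the opposite side.

Consider a tree beam of type $j$ and color $c$. Let $A$ and $B$ be the slices numbered $2c$ in the two cells that it abuts. Together with the slice of the beam between them, they flatten to one box $Q$. Choose $r\in\{3,4\}$ with $r\ne j$; this is where we use $d\ge4$. Bisect $Q$ perpendicular to $x_r$ into $Q'$ and $Q''$, each of which contains half of $A$ and half of $B$. Then replace $A$ and $B$ as follows.

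- Join $Q'$ to the predecessor of $A$ and to the successor of $B$.
- Join $Q''$ to the predecessor of $B$ and to the successor of $A$.

These predecessors and successors have odd numbers, so no other splice alters them. By the choice of orientations, each of $Q'$ and $Q''$ is entered through part of one side and left through part of the opposite side.

Each splice merges two different cyclic sequences into one. After all the splices, a single cyclic sequence of boxes remains. Break it at one place and lay it out in $\mathbb R^{d-1}$. Since each box is left opposite to where it is entered, the boxes occupy consecutive parallel slabs, one box to a slab.

It remains to attach the unused slices of the beams. Hang each one from the band slice at its end with smaller $x_1$. If that band slice was bisected, use whichever of $Q'$ and $Q''$ meets it in a $(d-2)$-dimensional set, preferring $Q'$ if both do.

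A hung slice has the same $x_2$-interval as the box that carries it, so it stays in that box's slab. Within one slab, the hung slices are right prisms erected outward on the sides of a single box, either the intact band slice or the whole of $Q$. Their bases have disjoint relative interiors. So they overlap neither that box nor one another. This proves the following.

**Theorem 10.** *For $d\ge4$, every orthogonal polyhedron in $\mathbb R^d$, of any topology, unfolds to one piece without interior overlap. All cuts lie in the grid refined by the factor $4d-7$ along one axis, by the factor $2$ along two further axes, and not at all along the others.*

## 6 Conclusion

We have shown that every polyhedron of dimension at least four has a net. The hypothesis that the surface has no boundary, used in Lemma 1, cannot be dropped. A polyhedral cone of angle greater than $2\pi$ has no net [BDE+03], and neither does its product with a cube. Rolling preserves the distance to the axis of that product and the position along it, so the material near the axis has too little room.

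Theorem 8 makes the overlap of a polyhedron in $\mathbb R^3$ small in area, but it does not bound the number of layers, the overlap thickness studied in [MIT26]. It would be interesting to know whether two layers always suffice.

The size of our general nets depends on recurrence times, and we do not know whether it can be bounded in terms of the dimension and the number of facets alone. For orthogonal polyhedra Theorem 10 gives such a bound, and the natural next question is whether, for $d\ge4$, any refinement is needed at all.
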